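# Klein's theorem in arbitrary order: a criterion and the optimal number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Klein's theorem, all second order linear differential equations over $\mathbb C(z)$ with a given finite projective Galois group $G$ are pullbacks of one standard equation. Van der Put, Sanabria Malagón and Top extend this to order $n$ using infinitely many standard operators, indexed by invariant curves. We characterize all integrable systems that can replace this infinite family. The least possible number of variables is the least dimension of a rationally connected $G$-stable subvariety of $\mathbb P^{n-1}$ on which $G$ acts faithfully. For a prescribed standard equation, we determine the exact degree of the field extension that is needed. The main tool is an effective equivariant converse to the Graber–Harris–Starr theorem over $\mathbb C(z)$.

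## 1. Introduction

### 1.1 Known results

Let $G\subset \mathrm{PGL}_n(\mathbb C)$ be finite and irreducible. To each $G$-stable irreducible curve $Z\subset\mathbb P^{n-1}$ with rational quotient, van der Put, Sanabria Malagón and Top attach a standard operator $L_{st}(G,Z)$. They prove that an operator with projective Galois group $G$ is a weak pullback of $L_{st}(G,Z)$, where $Z$ is its *Fano curve* [PST, Cor. 3.3, Prop. 3.7]. The Fano curve is the image of the Schwarz map $[y_1:\dots:y_n]$ given by a basis of solutions. Their theorem extends work of Klein, Berkenbosch [B] and Sanabria [S1].

The following is known about reducing this infinite family when gauge transformations are allowed.

* For $A_5$ in order three, one operator suffices [PST, Prop. 5.3].
* If $G$ embeds in $\mathrm{PGL}_2(\mathbb C)$, all $G$-covers of $\mathbb P^1$ are pullbacks of one cover (Dèbes [D]). Otherwise, even all $G$-covers of $\mathbb P^1$ with a bounded number of branch points do not suffice (Dèbes, König, Legrand and Neftin [DKLN, Thm. 1.1]).
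* For primitive $G$, one standard equation suffices after an extension of $\mathbb C(z)$ whose degree is bounded in terms of an invariant curve (Sanabria [S2]).

Thus Klein's theorem fails in one variable for most groups. We determine, for every finite group, how many variables are needed to restore it, and how large a field extension is needed otherwise.

### 1.2 Definitions

Varieties are irreducible and quasi-projective, subvarieties are locally closed, and groups act on the right. A variety is *RC* if a smooth projective model of it is rationally connected. A point is RC.

Put $k=\mathbb C(z)$. The letter $F$ denotes a finite extension of $k$ in $\bar k$, and $\mathrm{Gal}_F=\mathrm{Gal}(\bar k/F)$. Let $\mathbb G$ be $\mathrm{GL}_n$ or $\mathrm{PGL}_n$, with Lie algebra $\mathfrak g$. Let $G\subset\mathbb G(\mathbb C)$ be a nontrivial finite subgroup, not necessarily irreducible.

An *equation* over $F$ is an element $A\in\mathfrak g(F)$, standing for $y'=Ay$. It is *equivalent* to $T'T^{-1}+TAT^{-1}$ for every $T\in\mathbb G(F)$. For $\mathrm{GL}_n$ this is gauge equivalence. For $\mathrm{PGL}_n$ it also allows a twist by a first order equation.

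An algebraic solution is a $U\in\mathbb G(\bar k)$ with $U'U^{-1}=A$. It defines a homomorphism $\rho:\mathrm{Gal}_F\to\mathbb G(\mathbb C)$ by $\sigma(U)=U\rho(\sigma)$. We call $A$ a *$G$-equation* if it has such a solution with $\operatorname{im}\rho=G$. For $F=k$, the homomorphism $\rho$ defines a connected $G$-cover $Y\to\mathbb P^1$, the *cover of the equation*.

A *system in $m$ variables* is a pair $S=(B,\Omega)$. Here $B$ is a smooth $m$-dimensional variety and $\Omega$ is a regular $\mathfrak g$-valued 1-form on $B$ with $d\Omega=\Omega\wedge\Omega$. Its Galois group and its singularities at infinity are arbitrary. For $\varphi\in B(F)$, write $\varphi^*\Omega=A_\varphi\,dz$. An equation is a *pullback of $S$ over $F$* if it is equivalent over $F$ to some $A_\varphi$.

On $P_S=B\times\mathbb G$ put
$$\theta=g^{-1}dg-g^{-1}\Omega g,\qquad\text{so that}\qquad d\theta+\theta\wedge\theta=0. \tag{1}$$
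A smooth subvariety of $P_S$, or a $\bar k$-point of $P_S$, is *horizontal* if $\theta$ pulls back to zero on it. Horizontal subvarieties have dimension at most $m$. The group $G$ acts freely on $P_S$ by right translation.

A nonempty collection $\mathcal S$ of systems is *bounded* if there are integers $m,s$ and a countable field $K_0\subset\mathbb C$ with the following property. Each member has at most $m$ variables and is defined over an extension of $K_0$ of transcendence degree at most $s$. We enlarge $K_0$ so that $G\subset\mathbb G(K_0)$. Algebraic families of systems are bounded, and so are countable collections in at most $m$ variables.

Finally, define $\kappa(G)$ as follows.

* For $\mathbb G=\mathrm{GL}_n$, it is the least dimension of an RC variety with a faithful $G$-action.
* For $\mathbb G=\mathrm{PGL}_n$, it is the least dimension of a $G$-stable RC subvariety of $\mathbb P^{n-1}$ on which $G$ acts faithfully.

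### 1.3 New results

**Theorem A.** *For a bounded collection $\mathcal S$, the following are equivalent.*

*(a) Every $G$-equation over $k$ is a pullback over $k$ of some member of $\mathcal S$.*

*(b) For some $S\in\mathcal S$, the variety $P_S$ contains a horizontal $G$-stable RC subvariety.*

*(c) There is a single $S\in\mathcal S$ such that, for every $F$, every $G$-equation over $F$ is a pullback of $S$ over $F$.*

*There is a system in $\kappa(G)$ variables with property (c). No bounded collection of systems in fewer variables satisfies (a).*

The same method decides exactly which invariant loci carry enough of the standard operators of [PST].

**Corollary 1.** *Let $G\subset\mathrm{PGL}_n(\mathbb C)$ be irreducible and let $X\subset\mathbb P^{n-1}$ be a $G$-stable closed subset. The following are equivalent.*

*(i) Every operator of order $n$ over $k$ with projective Galois group $G$ is equivalent to a weak pullback of some $L_{st}(G,Z)$ with $Z\subset X$.*

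*(ii) $X$ contains a $G$-stable RC subvariety.*

The case $X=\mathbb P^{n-1}$ corresponds to [PST, Prop. 3.7], and the invariant conic of $A_5$ corresponds to [PST, Prop. 5.3].

Next we allow field extensions. Call $S$ *finite* if it has finite Galois group, that is, if some horizontal subvariety $X\subset P_S$ is a finite étale cover of $B$. The translates $Xh$, for $h\in\mathbb G(\mathbb C)$, are the *leaves* of $S$. Let $\delta(G,\mathcal S)$ be the least $\delta$ such that each $G$-equation over $k$ is a pullback of a member of $\mathcal S$ over some $F$ with $[F:k]\le\delta$.

**Theorem B.** *Let $\mathcal S$ be a bounded collection of finite systems. Let $(X,H)$ run over the pairs consisting of a leaf $X$ of a member of $\mathcal S$ and a subgroup $H\subset G$ stabilizing $X$. Then*
$$\delta(G,\mathcal S)=\min\{[G:H]\,j \ :\ j\ge1,\ \mathrm{Sym}^jX\text{ contains an $H$-stable RC subvariety}\}.$$
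*If all members have one variable, this is the minimum of $|G|$ and the numbers $[G:H]\deg\Lambda$. Here $\Lambda$ runs over the $H$-invariant base-point-free divisor classes of positive degree on the smooth completion $\bar X$.*

**Corollary 2.**

*(1) $\kappa(G)=1$ if and only if $G$ embeds in $\mathrm{PGL}_2(\mathbb C)$. Every other nontrivial finite subgroup of $\mathrm{PGL}_3(\mathbb C)$ has $\kappa=2$.*

*(2) For each $n\ge2$, some irreducible $G\subset\mathrm{PGL}_n(\mathbb C)$ has $\kappa(G)=n-1$.*

*(3) Let $G\subset\mathrm{GL}_n(\mathbb C)$ be non-abelian simple, with $n$ arbitrary. Then $\kappa=1$ for $A_5$; $\kappa=2$ for $A_6$ and $\mathrm{PSL}_2(7)$; $\kappa=3$ for $A_7$, $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(11)$ and $\mathrm{PSp}_4(3)$; and $\kappa\ge4$ otherwise.*

*(4) For the primitive subgroups of $\mathrm{PGL}_3(\mathbb C)$, the minimum of $\delta(G,\mathcal S)$ over all bounded collections of finite systems in one variable is as follows. It is attained by a single system.*

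| $G$ | $A_5$ | $F_{36}$ | $G_{168}$ | $H_{72}$ | $H_{216}$ | $A_6$ |
|---|---|---|---|---|---|---|
| minimal degree | 1 | 3 | 4 | 6 | 6 | 6 |

All the lower bounds rest on one geometric statement. Call a connected $G$-cover $Y\to\mathbb P^1$ *$\ell$-generic over $K_0$* if:

* its branch points lie in $\mathbb C$ and are algebraically independent over $K_0$; and
* for every proper normal subgroup $N\subset G$, including $N=1$, one has $\sum 1/e_i>\ell$. The sum runs over the branch points of $Y/N\to\mathbb P^1$, and the $e_i\geq 2$ are their ramification indices.

**Theorem C.** *Let $K_0\subset K\subset\mathbb C$ be countable fields, with $K$ algebraically closed of finite transcendence degree $t$ over $K_0$. Let $X$ be a quasi-projective $K$-scheme with a $G$-action. Let $Y\to\mathbb P^1$ be $\ell$-generic over $K_0$, with $\ell\ge t+\dim X$. Then every equivariant rational map $Y\dashrightarrow X_{\mathbb C}$ factors through a $G$-stable RC subvariety of $X_{\mathbb C}$.*

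Such covers exist for every $\ell$. Choose generators $g_1,\dots,g_c\neq1$ of $G$, and repeat each pair $(g_j,g_j^{-1})$ exactly $\nu$ times, where $2\nu>\ell|G|$. Riemann's existence theorem gives a cover with these local monodromies at algebraically independent points. A proper normal subgroup $N$ omits some $g_j$. Hence $Y/N$ has at least $2\nu$ branch points, each of index at most $|G|$.

**Credit and scope.** The sufficiency statements follow from the Graber–Harris–Starr theorem by a standard twisting argument (compare [D], [DR]). The substance of this paper is the necessity statements and the resulting exact values.

Graber, Harris, Mazur and Starr [GHMS] prove a converse to the Graber–Harris–Starr theorem, and we borrow their reduction to the non-uniruled case. Their test curves are complete intersections of high degree, whereas we must work over $\mathbb P^1$. Proposition 5 below is an equivariant form of the classical count of moduli by sections of a normal sheaf. For a non-equivariant version see Lou [L, Thm. 2.2]. That version requires at least about as many moduli as the genus. A $G$-cover with $r$ branch points has only $r-3$ moduli, while its genus grows at least like $|G|r/4$.

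Our lower bounds use equations with transcendental singular points. We do not claim them for equations over $\bar{\mathbb Q}(z)$.

## 2. Twisting and standard systems

We use equivariant resolution of singularities and the following theorems.

**(F1)** A smooth projective geometrically rationally connected variety over $F$ has a Zariski dense set of $F$-points [GHS, Thm. 1.1], [K, IV.6.10].

**(F2)** Let $W$ be a variety over an algebraically closed field $K$ of characteristic zero. There is a dominant rational map $W\dashrightarrow R$ whose geometric generic fibre is irreducible and RC, with $R$ not uniruled (possibly a point). The subfield $K(R)$ is preserved by all $K$-automorphisms of $K(W)$. This is the maximal rationally connected fibration [K, IV.5.4–5.5], [GHS, Cor. 1.4].

**(F3)** Let $f:Y\to R$ be a morphism from a smooth projective curve to a smooth projective complex variety. If $\deg f^*T_R>0$, then a rational curve passes through every point of $f(Y)$ [MM].

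Let $H$ be a finite group, $\rho:\mathrm{Gal}_F\to H$ a continuous homomorphism, and $X$ a complex $H$-variety. A *$\rho$-point* of $X$ is an $x\in X(\bar k)$ such that
$$\sigma(x)=x\rho(\sigma)\qquad\text{for all }\sigma\in\mathrm{Gal}_F.$$
If $\rho$ is surjective and $Y$ is the $H$-curve it defines, then $\rho$-points are the same as equivariant rational maps $Y\dashrightarrow X$.

**Lemma 1.** *Every RC $H$-variety $Z$ has a $\rho$-point.*

*Proof.* Choose a smooth projective $H$-variety $\bar Z$ that shares a dense $H$-stable open subset $Z^\circ$ with $Z$. The $F$-points of the twist of $\bar Z$ by $\rho$ are the $\rho$-points of $\bar Z$. They are dense by (F1), so one lies in the twist of $Z^\circ$. ∎

In particular, for every surjective $\rho:\mathrm{Gal}_k\to G$, the rational variety $\mathbb G$ has a $\rho$-point $U$. Then $U'U^{-1}$ is Galois invariant. So *every connected $G$-cover of $\mathbb P^1$ is the cover of a $G$-equation*.

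**Lemma 2.** *Let $A$ be an equation over $F$, with algebraic solution $U$ and homomorphism $\rho:\mathrm{Gal}_F\to G$. Then $A$ is a pullback of $S$ over $F$ if and only if $P_S$ has a horizontal $\rho$-point.*

*Proof.* A point $(\varphi,V)$ is horizontal exactly when $V'V^{-1}=A_\varphi$. If $A=T'T^{-1}+TA_\varphi T^{-1}$ with $T$ and $\varphi$ defined over $F$, then $(\varphi,T^{-1}U)$ is a horizontal $\rho$-point.

Conversely, let $(\varphi,V)$ be a horizontal $\rho$-point. Then $\varphi$ and $T=UV^{-1}$ are fixed by $\mathrm{Gal}_F$, and $T$ transforms $A_\varphi$ into $A$. ∎

The next lemma extends the construction of standard operators from curves to varieties of any dimension.

**Lemma 3.** *Let $G$ act faithfully on a variety $Z$. If $\mathbb G=\mathrm{PGL}_n$, assume that $Z$ is a curve or a $G$-stable subvariety of $\mathbb P^{n-1}$. Then there is a finite system $S_Z$ in $\dim Z$ variables with a $G$-stable leaf equivariantly isomorphic to an open subset of $Z$.*

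*Proof.* An equivariant rational map $\Psi:Z\dashrightarrow\mathbb G$ is a trivialization of the cocycle $G\hookrightarrow\mathbb G(\mathbb C(Z))$ for the Galois extension $\mathbb C(Z)/\mathbb C(Z)^G$. For $\mathrm{GL}_n$ it exists by Hilbert's Theorem 90.

For $\mathrm{PGL}_n$, the cocycle defines a Severi–Brauer variety, the twist of $\mathbb P^{n-1}$. If $Z$ is a curve, this variety is trivial by Tsen's theorem. If $Z\subset\mathbb P^{n-1}$, the inclusion gives it a rational point, so it is trivial by Châtelet's theorem. Thus $\Psi$ exists in all cases.

Shrink $Z$ so that it is smooth, $G$ acts freely, and $\Psi$ is regular. The form $d\Psi\,\Psi^{-1}$ is $G$-invariant and integrable, so it descends to a form $\Omega$ on $B=Z/G$. The map $x\mapsto(xG,\Psi(x))$ is finite, unramified and injective. It embeds $Z$ in $B\times\mathbb G$ as the required leaf. ∎

## 3. Proof of Theorem C

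In this section $K\subset\mathbb C$ is a countable algebraically closed field. Let $\pi:Y\to\mathbb P^1$ be a connected $G$-cover with branch points $a_1,\dots,a_r\in\mathbb C$ and indices $e_1,\dots,e_r$. In Lemma 4 and Proposition 5 we allow $G$ to be trivial.

Put $E=\mathbb C(Y)$ and $\partial=d/dz$. For $D\in\mathrm{Der}_K(\mathbb C)$, let $\tilde D$ be the unique derivation of $E$ that extends $D$ and kills $z$. We will deform maps from $Y$ by differentiating their constants.

**Lemma 4.**

*(i) $\tilde D$ commutes with $\partial$ and with $G$.*

*(ii) If $y\in Y$ lies over $a\in\mathbb C$, then $\tilde D+D(a)\partial$ preserves $\mathcal O_{Y,y}$. If $\pi$ is unramified at $y$, then $\tilde D$ preserves $\mathcal O_{Y,y}$.*

*(iii) An element of $\Omega_{E/K}$ annihilated by $\partial$ and by all $\tilde D$ is zero.*

*Proof.* (i) The derivations $[\tilde D,\partial]$ and $g\tilde Dg^{-1}-\tilde D$ vanish on $\mathbb C(z)$, hence on $E$.

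(ii) Embed $E$ in its completion $\mathbb C((u))$ at $y$, where $u^e=z-a$. Applying $D$ to coefficients is a derivation of $\mathbb C((u))$ that preserves $\mathbb C[[u]]$. It agrees with $\tilde D+D(a)\partial$ on $\mathbb C$ and on $z=a+u^e$, hence on $E$. This proves the first claim. If $e=1$, then $\partial$ preserves $\mathcal O_{Y,y}$, so $\tilde D$ does too. Over $\infty$, take $u=1/z$; then $\tilde D$ itself acts on coefficients.

(iii) Let $(t_\alpha)$ be a transcendence basis of $\mathbb C/K$. Then $dz$ and the $dt_\alpha$ form a basis of $\Omega_{E/K}$. Its coordinate functionals are $\partial$ and the $\tilde D$ with $D=\partial/\partial t_\alpha$. ∎

Let $R$ be a $K$-variety. A point of $R(\mathbb C)$ is *$K$-generic* if it lies in no proper closed subset defined over $K$. A rational map $f:Y\dashrightarrow R_{\mathbb C}$ is *$K$-dominant* if its image lies in no such subset. In that case $f$ embeds $K(R)$ in $E$, and all but countably many points of $Y$ map to $K$-generic points.

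**Proposition 5.** *Let $R$ be a smooth projective $K$-variety of dimension $w$ with a faithful $G$-action, and assume that $R$ is not uniruled. Let $f:Y\to R_{\mathbb C}$ be nonconstant, equivariant and $K$-dominant. Then $G\ne1$ and*
$$\operatorname{trdeg}_K K(a_1,\dots,a_r)\ \le\ w+r-\sum_{i=1}^r\frac1{e_i}. \tag{2}$$

*Proof.* The group $\mathrm{Aut}(\mathbb C/K)$ is transitive on the $K$-generic points of $R$. A rational curve through one of them would therefore give a rational curve through a very general point, and $R$ would be uniruled. Since $f(Y)$ contains $K$-generic points, $Y$ is not rational, and so $G\neq1$. By (F3) we also get $\deg f^*T_R\le0$.

*Step 1: a degree bound.* Define sheaves on $\mathbb P^1$ by
$$\mathcal V=(\pi_*f^*T_R)^G,\qquad \mathcal L=(\pi_*T_Y)^G=T_{\mathbb P^1}(-a_1-\dots-a_r).$$
The last equality holds because, in the coordinate $u^{e_i}=z-a_i$, the invariant vector fields are generated by $u\partial_u=e_i(z-a_i)\partial$.

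The sheaf $\mathcal V$ is locally free of rank $w$. The natural map $\pi^*\mathcal V\to f^*T_R$ is an isomorphism wherever $\pi$ is unramified.

Let $y$ be a ramification point, with stabilizer $I\ne1$. The finite group $I$ acts faithfully on $R$ and fixes $f(y)$, so it acts faithfully on $T_{f(y)}R$. The value at $y$ of an invariant local section is fixed by $I$. Hence $\pi^*\mathcal V\to f^*T_R$ is not surjective at $y$, and its determinant vanishes there.

There are $|G|/e_i$ points over $a_i$. Therefore
$$|G|\deg\mathcal V+\sum_i |G|/e_i\le\deg f^*T_R\le0.$$
Since $f$ is nonconstant, $df$ embeds $\mathcal L$ in $\mathcal V$. The quotient $\mathcal N=\mathcal V/\mathcal L$ may have torsion. It has rank $w-1$, and since $\deg\mathcal L=2-r$,
$$\deg\mathcal N\le r-2-\sum_i1/e_i. \tag{3}$$

*Step 2: sections of $\mathcal N$.* A $K$-derivation $\Delta$ of $E$ restricts to a derivation $K(R)\to E$. This is a rational section $f_*\Delta$ of $f^*T_R$. It is regular at $y$ if $\Delta$ preserves $\mathcal O_{Y,y}$, and it is invariant if $\Delta$ commutes with $G$.

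Put $U_0=\mathbb P^1\setminus\{a_1,\dots,a_r\}$ and $U_i=U_0\cup\{a_i\}$. By Lemma 4,
$$f_*\big(\tilde D+D(a_i)\partial\big)\in\mathcal V(U_i).$$
Since $\partial\in\mathcal L(U_0)$, these sections agree modulo $\mathcal L$ on overlaps. They define a $\mathbb C$-linear map
$$\tau:\mathrm{Der}_K(\mathbb C)\to H^0(\mathbb P^1,\mathcal N).$$

*Step 3: a bound for $h^0(\mathcal N)$.* In characteristic zero, the map $E\otimes_{K(R)}\Omega_{K(R)/K}\to\Omega_{E/K}$ is injective. By Lemma 4(iii), $f_*\partial$ and the $f_*\tilde D$ therefore span the generic fibre of $f^*T_R$ over $E$. Being invariant, they span the generic fibre of $\mathcal V$ over $k$.

So the image of $\tau$ spans the generic fibre of $\mathcal N$. We obtain an injection $\mathcal O^{\,w-1}\to\mathcal N$ whose cokernel is torsion of length $\deg\mathcal N$. By (3),
$$h^0(\mathcal N)\le w-1+\deg\mathcal N\le w+r-3-\sum_i1/e_i. \tag{4}$$

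*Step 4: the kernel of $\tau$.* Suppose $\tau(D)=0$. Then $f_*\tilde D=f_*(q\partial)$ for some $q\in k$, and $(q+D(a_i))\partial\in\mathcal L(U_i)$ for all $i$. Hence $q\partial$ is a regular vector field on $\mathbb P^1$, so $q$ is a polynomial of degree at most $2$. Moreover $D(a_i)=-q(a_i)$ for all $i$.

The linear map $D\mapsto(D(a_1),\dots,D(a_r))$ has rank $\operatorname{trdeg}_KK(a_1,\dots,a_r)$. We have just shown that its restriction to $\ker\tau$ has rank at most $3$. So its rank is at most $3+h^0(\mathcal N)$, and (4) gives (2). ∎

*Proof of Theorem C.* Let $f:Y\dashrightarrow X_{\mathbb C}$ be equivariant. Let $W\subset X$ be the closure of the image of the generic point of $Y$ in the $K$-scheme $X$. Then $W$ is a $G$-stable $K$-variety, and $f:Y\dashrightarrow W_{\mathbb C}$ is $K$-dominant.

Let $q:W\dashrightarrow R$ be the fibration of (F2). Choose $R$ smooth and projective with a regular $G$-action. Let $W^\circ\subset W$ be a dense $G$-stable open subset, defined over $K$, on which $q$ is regular. The generic point of $Y$ maps into $W^\circ$. So $qf$ extends to an equivariant $K$-dominant morphism $Y\to R_{\mathbb C}$.

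Suppose that $qf$ is nonconstant. Let $N$ be the kernel of the action of $G$ on $R$. Proposition 5 applies to the group $G/N$ and the induced map $Y/N\to R_{\mathbb C}$. In particular $N\ne G$. Let $Y/N$ have $r'$ branch points, with indices $e_i'$. These points are algebraically independent over $K_0$, so (2) gives
$$r'-t\le\dim R+r'-\sum1/e_i'.$$
Thus $\sum1/e'_i\le t+\dim X\le\ell$, contrary to the hypothesis on $Y$.

Hence $qf$ is constant. Its value $p\in R(\mathbb C)$ is fixed by $G$ and is $K$-generic. The fibre of $W^\circ_{\mathbb C}$ over $p$ is therefore $G$-stable, and it is the base change of the generic fibre along an embedding $K(R)\to\mathbb C$. By (F2) it is irreducible and RC. The map $f$ factors through it. ∎

## 4. Proofs of Theorem A and Corollary 1

To treat systems with infinite Galois group, we must know that the subvariety produced by Theorem C is horizontal. We keep the notation of §3.

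**Lemma 6.** *Let $S$ be defined over $K$, and let $f:Y\dashrightarrow P_S$ be horizontal. Suppose that $f$ is defined at an unramified point $y_0$ with $z(y_0)\in K$ and $f(y_0)\in P_S(K)$. Let $W$ be the smallest closed $K$-subvariety of $P_S$ containing the image of $f$. Then the smooth locus of $W$ is horizontal.*

*Proof.* Let $\eta$ be the pullback of $\theta$ as a $\mathfrak g$-valued element of $\Omega_{E/K}$. Horizontality of $f$ says that $\eta(\partial)=0$. Evaluating (1) on the commuting derivations $\partial$ and $\tilde D$ gives
$$0=\partial\,\eta(\tilde D)-\tilde D\,\eta(\partial)+[\eta(\partial),\eta(\tilde D)]=\partial\,\eta(\tilde D).$$
So $\eta(\tilde D)$ is constant on $Y$.

Let $h$ be a function on $P_S$ that is defined over $K$ and regular at $f(y_0)$. The expansion of $f^*h$ in $z-z(y_0)$ has constant term in $K$. By the proof of Lemma 4(ii), $\tilde D$ acts on this expansion through its coefficients. Hence $\tilde D(f^*h)$ vanishes at $y_0$.

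Near $f(y_0)$, the entries of $\theta$ are sums of forms $h_1\,dh_2$ with such functions $h_1,h_2$. So $\eta(\tilde D)$ vanishes at $y_0$, and therefore identically. By Lemma 4(iii), $\eta=0$. Since $\Omega_{K(W)/K}\to\Omega_{E/K}$ is injective, $\theta$ vanishes on the smooth locus of $W$. ∎

*Proof of Theorem A.* Lemmas 1 and 2 give (b)⇒(c), and (c)⇒(a) is clear.

Assume (a), and let $m,s,K_0$ be bounds for $\mathcal S$. Take a $G$-equation whose cover $Y$ is $\ell$-generic over $K_0$, where
$$\ell=s+2m+n^2.$$
It is a pullback of some $S\in\mathcal S$. By Lemma 2, there is a horizontal equivariant map $f:Y\dashrightarrow P_S$.

Choose an unramified point $y_0$ in the domain of $f$ with $z(y_0)\in\mathbb Q$. Since $\dim P_S\le m+n^2$, both $S$ and $f(y_0)$ are defined over an algebraically closed field $K\supset K_0$ of transcendence degree at most $s+m+n^2$ over $K_0$.

Let $W$ be as in Lemma 6. Its smooth locus $W_{\rm sm}$ is $G$-stable and horizontal, so it has dimension at most $m$. The generic point of $Y$ maps into $W_{\rm sm}$. By Theorem C, $(W_{\rm sm})_{\mathbb C}$ contains a $G$-stable RC subvariety. The smooth locus of that subvariety is horizontal, which proves (b).

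Now let $Z$ be a variety realizing $\kappa(G)$. The system $S_Z$ of Lemma 3 has $\kappa(G)$ variables and satisfies (b), hence (c).

Conversely, suppose that a system $S$ in $m$ variables admits a subvariety $Z\subset P_S$ as in (b). Then $\dim Z\le m$ and $G$ acts freely on $Z$. For $\mathrm{GL}_n$ this gives $\kappa(G)\le m$.

For $\mathrm{PGL}_n$, pick $(b_0,g_0)\in Z$ and a point $v\in\mathbb P^{n-1}$ such that $vg_0$ has trivial stabilizer in $G$. The map $Z\to\mathbb P^{n-1}$ given by $(b,g)\mapsto vg$ is equivariant. The closure of its image is $G$-stable and RC, and $G$ acts faithfully on it. Again $\kappa(G)\le m$. ∎

The proof is effective: to obtain (b) and (c), it is enough to test (a) on one equation with an $(s+2m+n^2)$-generic cover.

*Proof of Corollary 1.* Assume (ii), and let $L$ have projective Galois group $G$. Let $\hat U=(y_i^{(j)})$ be the Wronskian matrix of a basis of solutions in which this group is $G$. Its class $U\in\mathrm{PGL}_n(\bar k)$ defines a homomorphism $\rho$.

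By Lemma 1, $X$ has a $\rho$-point $x$. Then $xU^{-1}$ is Galois invariant, so it is represented by a row vector $v\in k^n$. The linear span of the image of $x$ is $G$-stable, hence equals $\mathbb P^{n-1}$. So the entries $\sum_jv_jy_i^{(j)}$ of $v\hat U$ are linearly independent over $\mathbb C$. They form a basis of solutions of an operator equivalent to $L$, with Schwarz map $x$. Its Fano curve lies in $X$, and [PST, Prop. 3.7] gives (i).

Assume (i). Define $G$ and $X$ over a countable algebraically closed field $K$. By the cyclic vector theorem, there is an operator with projective group $G$ whose cover $Y$ is $(n-1)$-generic over $K$. An equivalent operator has the same cover up to an automorphism of $G$, which does not affect genericity. By (i), the Schwarz map of some equivalent operator is an equivariant map $Y\to X$. Theorem C gives (ii). ∎

## 5. Proof of Theorem B

We use three facts about a finite system.

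* Two leaves that meet coincide, by uniqueness of solutions with a given initial value.
* Every horizontal point $(\varphi,V)\in P_S(\bar k)$ lies on a leaf. Indeed, a given leaf contains a point $(\varphi,V_0)$, and $V_0^{-1}V$ is constant.
* If $B$ is defined over an algebraically closed field $K\subset\mathbb C$, then each leaf, as an étale cover of $B$ with its deck transformations, descends to $K$. This is the invariance of the étale fundamental group under extension of algebraically closed fields of characteristic zero [SGA1, XIII.4.6].

Fix a $G$-equation over $k$ with homomorphism $\rho$, and a pair $(X,H)$ as in the theorem. Let $F_0$ be the fixed field of $\rho^{-1}(H)$, so that $[F_0:k]=[G:H]$. The group $\mathrm{Gal}_{F_0}$ acts on $X(\bar k)$ by
$$\sigma*x=\sigma(x)\rho(\sigma)^{-1}.$$

*Upper bound.* Suppose that $\mathrm{Sym}^jX$ contains an $H$-stable RC subvariety. Lemma 1 over $F_0$ gives a cycle $x_1+\dots+x_j$, with $x_i\in X(\bar k)$, that is invariant under $*$. The stabilizer of $x_1$ is $\mathrm{Gal}_F$ for some $F$ with $[F:F_0]\le j$. By Lemma 2 the equation is a pullback over $F$, and $[F:k]\le[G:H]j$. Taking $H=1$ and $j=1$ shows in particular that $\delta(G,\mathcal S)\le|G|$.

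*Lower bound.* Take an equation whose cover $Y$ is $(s+m|G|)$-generic over $K_0$. It is a pullback of some $S\in\mathcal S$ over a field $F$ with $[F:k]\le\delta(G,\mathcal S)$. By Lemma 2, some leaf $X$ contains a point $x$ with $\sigma(x)=x\rho(\sigma)$ for all $\sigma\in\mathrm{Gal}_F$.

For each such $\sigma$, the leaves $X$ and $X\rho(\sigma)$ meet. So $H=\rho(\mathrm{Gal}_F)$ stabilizes $X$, and the corresponding field $F_0$ lies in $F$. The $*$-orbit of $x$ has some size $j\le[F:F_0]$. Thus
$$[G:H]\,j\le\delta(G,\mathcal S)\le|G|.$$
The sum of this orbit is an $H$-equivariant rational map $f:Y\dashrightarrow\mathrm{Sym}^jX$. Consider the coinduced variety
$$Q=\{\xi:G\to\mathrm{Sym}^jX\ :\ \xi(gh)=\xi(g)h\text{ for }h\in H\}\cong(\mathrm{Sym}^jX)^{[G:H]},$$
on which $G$ acts by $(\xi\gamma)(g)=\xi(\gamma g)$. The rational map $Y\dashrightarrow Q$ given by $y\mapsto(g\mapsto f(yg))$ is $G$-equivariant.

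We have $\dim Q\le m|G|$. The $G$-variety $Q$ is defined over an algebraically closed field of transcendence degree at most $s$ over $K_0$. By Theorem C, it contains a $G$-stable RC subvariety. The evaluation map $\xi\mapsto\xi(1)$ is $H$-equivariant, so $\mathrm{Sym}^jX$ contains an $H$-stable RC subvariety. This proves the general formula.

*One variable.* Let $\Lambda$ be an $H$-invariant base-point-free class of degree $j>0$ on $\bar X$. Then $|\Lambda|\cap\mathrm{Sym}^jX$ is $H$-stable. It is a nonempty open subset of a projective space, so it is RC.

Conversely, an $H$-stable RC subvariety of $\mathrm{Sym}^jX$ maps to a single point $\Lambda\in\mathrm{Pic}^j(\bar X)$, because abelian varieties contain no rational curves. This class is $H$-invariant. Its base divisor is $H$-invariant and supported on $X$, where $H$ acts freely. So either $\Lambda$ is base-point-free, or $j\ge|H|$ and hence $[G:H]j\ge|G|$. ∎

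## 6. Proof of Corollary 2

**(1)** An RC curve is rational, so $\kappa(G)=1$ forces $G$ to embed in $\mathrm{PGL}_2(\mathbb C)$. Conversely, if $G$ acts faithfully on $\mathbb P^1$, then Lemma 3 gives a system in one variable satisfying Theorem A(b). Hence $\kappa(G)=1$. Every subgroup of $\mathrm{PGL}_3(\mathbb C)$ has $\kappa\le2$ by definition.

**(2)** Take a prime $p\ge n$. Let $G$ be generated by the classes of the diagonal matrices of order $p$ and of the cyclic permutation of coordinates. It is irreducible and contains $(\mathbb Z/p)^{n-1}$. An abelian $p$-group acting faithfully on an RC variety of dimension $d$ has rank at most $pd/(p-1)$ [KZ, §3]. Therefore $\kappa(G)\ge(n-1)(1-1/p)>n-2$.

**(3)** This follows from the definition of $\kappa$ and the classification of non-abelian simple groups acting faithfully on RC varieties of small dimension [P]. In dimension two these are $A_5$, $A_6$ and $\mathrm{PSL}_2(7)$. In dimension three the only additional groups are $A_7$, $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(11)$ and $\mathrm{PSp}_4(3)$, and all of them occur.

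**(4)** Put $T=(\mathbb Z/3)^2$. The three solvable groups are
$$F_{36}=T\rtimes\mathbb Z/4\ \subset\ H_{72}=T\rtimes Q_8\ \subset\ H_{216}=T\rtimes\mathrm{SL}_2(3).$$
In each of them $T$ is a minimal normal subgroup. The involution of $\mathbb Z/4$ acts on $T$ by $-1$. The group $A_6$ also contains $F_{36}$.

*Upper bounds.* For $A_5$, use (1). For the other groups, apply Lemma 3 and Theorem B to the hyperplane class of a classical smooth invariant plane curve, as in [S2]:

* the cubic $x^3+y^3+w^3=3(1+\sqrt3)xyw$ for $F_{36}$;
* Klein's quartic for $G_{168}$;
* the sextic $x^6+y^6+w^6=10(x^3y^3+y^3w^3+w^3x^3)$ for $H_{72}$ and $H_{216}$;
* Wiman's sextic for $A_6$.

*Lower bounds.* Take $X,H,\Lambda$ as in Theorem B. The system $|\Lambda|$ maps $\bar X$ equivariantly onto a nondegenerate curve $Z\subset\mathbb P^N$, of degree $d$ say. Let $H_0$ be the kernel of the action of $H$ on $Z$. Since $H$ acts faithfully on $\bar X$, the map $\bar X\to Z$ has degree at least $|H_0|$. Hence
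$$[G:H]\deg\Lambda\ \ge\ i\,d,\qquad\text{where } i=[G:H]\,|H_0|.$$
It suffices to bound $id$ from below. We use two standard facts. The group $T$ does not embed in $\mathrm{PGL}_2(\mathbb C)$. A finite automorphism group of a genus one curve has abelian commutator subgroup.

*The group $F_{36}$.* If $id\le2$, then $T$ embeds in $H/H_0$ and $Z\cong\mathbb P^1$. This is impossible.

*The group $G_{168}$.* This group is simple, and its proper subgroups have index at least $7$. If $id\le3$, then $i=1$ and $G$ acts faithfully on a curve of genus at most one. This is impossible.

*The groups $H_{72}$, $H_{216}$ and $A_6$.* Suppose $id\le5$. We first show that $i=1$. For $A_6$ this holds because the group is simple and its proper subgroups have index at least $6$.

For the other two groups, $[G:H]=[G:HT]\,[T:H\cap T]\le5$. If $T\not\subset H$, then $HT=G$ and $H\cap T$ is a normal subgroup of $G$ of order $3$. This contradicts the minimality of $T$, so $T\subset H$. If $H_0\cap T\ne1$, then $|H_0|=3$ and $H=G$, which gives the same contradiction. So $T$ acts faithfully on $Z$. This forces $d\ge3$, and hence $i=1$.

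Thus $G$ acts faithfully on $Z$, and $d\le5$. The geometric genus of $Z$ is not $0$ or $2$, since otherwise $T$ would embed in $\mathrm{PGL}_2(\mathbb C)$. In genus two this uses the hyperelliptic quotient. The genus is not $1$, since the commutator subgroup of $G$ is non-abelian. By Castelnuovo's bound, a nonplanar curve of degree at most $5$ has genus at most $2$. So $Z$ is a plane curve of degree $4$ or $5$.

Lift two generators of $T$ to $\mathrm{GL}_3(\mathbb C)$. Their commutator is a scalar $\omega$ with $\omega^3=1$. The equation of $Z$ is a semi-invariant of degree $d$, so $\omega^d=1$, and therefore $\omega=1$. Hence $T$ is diagonalizable. Being faithful of rank two, it has exactly three fixed points in $\mathbb P^2$.

The group $\mathbb Z/4$ permutes these three points, so its involution fixes each of them. That involution is then diagonal and commutes with $T$. But it acts on $T$ by $-1$. This contradiction shows that $id\ge6$. ∎

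## References

[B] M. Berkenbosch, *Algorithms and moduli spaces for differential equations*, Sémin. Congr. 13 (2006), 1–38.

[D] P. Dèbes, *Groups with no parametric Galois extension*, arXiv:1605.09363.

[DKLN] P. Dèbes, J. König, F. Legrand, D. Neftin, *Rational pullbacks of Galois covers*, Math. Z. 299 (2021); arXiv:1807.01937.

[DR] A. Duncan, Z. Reichstein, *Versality of algebraic group actions and rational points on twisted varieties*, J. Algebraic Geom. 24 (2015); arXiv:1109.6093.

[GHMS] T. Graber, J. Harris, B. Mazur, J. Starr, *Rational connectivity and sections of families over curves*, Ann. Sci. École Norm. Sup. 38 (2005); arXiv:math/0210225.

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003), 57–67.

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[KZ] J. Kollár, Z. Zhuang, *Essential dimension of isogenies*, arXiv:2402.15362.

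[L] S. Lou, *Threefolds containing all curves are rationally connected*, arXiv:2410.10656.

[MM] Y. Miyaoka, S. Mori, *A numerical criterion for uniruledness*, Ann. of Math. 124 (1986), 65–69.

[P] Yu. Prokhorov, *Simple finite subgroups of the Cremona group of rank 3*, J. Algebraic Geom. 21 (2012), 563–600.

[PST] M. van der Put, C. Sanabria Malagón, J. Top, *Linear differential equations with finite differential Galois group*, arXiv:1809.01897. Numbering follows the September 2018 version.

[S1] C. Sanabria Malagón, *On linear differential equations with reductive Galois group*, arXiv:1007.4502.

[S2] C. Sanabria Malagón, *Solutions of algebraic linear ordinary differential equations*, arXiv:2104.12007.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
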